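\documentclass[a4paper,11pt]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amssymb,mathtools,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\bF}{\mathbf F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sums of Laplacian eigenvalues, shadows,\\ and Brouwer's inequality for simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

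\begin{abstract}
Consider a simplicial complex $X$ with upper Laplacian $L_{r-1}^+(X)$, where $1\le r\le\dim(X)$. Write $X(r)$ for its set of $r$-faces, $f_r(X)$ for their number, and $\deg_X^{(r)}(\sigma)$ for the number of them that contain $\sigma$. For $F\subset X(r)$, let $\partial F$ be the set of $(r-1)$-faces lying in some member of $F$. We prove that the $k$ largest eigenvalues of $L_{r-1}^+(X)$ satisfy
\[
\sum_{i=1}^k\lambda_i(L_{r-1}^+(X))\le\max\Big\{\sum_{\sigma\in\partial F}\deg_X^{(r)}(\sigma):\ F\subset X(r),\ |F|\le k\Big\}.
\]
This strengthens Lew's bound by the sum of the $(r+1)k$ largest degrees. The proof also shows that, for $k\ge2$, no connected graph attains Lew's bound.

We then prove that, in every dimension $r$ and for every $k\ge10^9$,
\[
\sum_{i=1}^k\lambda_i(L_{r-1}^+(X))\le f_r(X)+rk+\binom k2,
\]
with equality only if the $r$-faces form an iterated cone over a graph. This confirms Lew's higher-dimensional Brouwer conjecture for all $k$ above an absolute constant. The case of graphs, due to Kothari and Tudose, is used in the proof. For all $k$, we obtain the same inequality with $32\binom k2$ in place of $\binom k2$.
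\end{abstract}

\section{Introduction}

The \emph{Laplacian} $L(G)$ of a finite simple graph $G=(V,E)$ is its diagonal matrix of degrees minus its adjacency matrix. We list the eigenvalues of a real symmetric matrix $M$ as $\lambda_1(M)\ge\lambda_2(M)\ge\cdots$, and we put
\[
s_k(M)=\sum_{i=1}^k\lambda_i(M).
\]
If $M$ is positive semi-definite and $k$ exceeds its order, $s_k(M)$ stands for the trace of $M$.

One of the first links between the Laplacian spectrum and the degrees of a graph is the inequality of Anderson and Morley \cite{AM},
\begin{equation}\label{eq:AM}
\lambda_1(L(G))\le\max\{\deg_G(u)+\deg_G(v):\ \{u,v\}\in E\}.
\end{equation}
For sums of eigenvalues, Grone and Merris \cite{GM} conjectured the bound $s_k(L(G))\le\sum_{v}\min\{\deg_G(v),k\}$, and Bai \cite{Bai} proved it. A related conjecture of Brouwer (see \cite{BH}) was proved up to an error of order $k^{3/2}$ by Lew \cite{LewApprox}, and then in full by Kothari and Tudose.

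\begin{theorem}[Kothari, Tudose \cite{KT}]\label{thm:KT}
Every graph $G=(V,E)$ satisfies $s_k(L(G))\le|E|+\binom{k+1}2$ for all $k\ge1$.
\end{theorem}

We are concerned with the corresponding questions in higher dimensions. Let $X$ be a simplicial complex on a finite, linearly ordered vertex set $V$. An \emph{$i$-face} is a face with $i+1$ vertices. We write $X(i)$ for the set of $i$-faces and $f_i(X)$ for their number. For $u\in\tau\subset V$, put $(\tau:\tau\setminus\{u\})=(-1)^{|\{v\in\tau:\,v<u\}|}$. Fix $1\le r\le\dim(X)$. The \emph{boundary matrix} $B_r(X)$ has rows indexed by $X(r-1)$ and columns indexed by $X(r)$. Its $(\sigma,\tau)$ entry is $(\tau:\sigma)$ if $\sigma\subset\tau$, and $0$ otherwise. The \emph{upper Laplacian} is
\[
L_{r-1}^+(X)=B_r(X)B_r(X)^T,
\]
so that $L_0^+(G)=L(G)$ for a graph $G$. The number of $r$-faces containing $\sigma\in X(r-1)$ is denoted by $\deg_X^{(r)}(\sigma)$, and $d_1^{(r)}(X)\ge d_2^{(r)}(X)\ge\cdots$ is the sorted list of these degrees. Our starting point is the main theorem of \cite{Lew}.

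\begin{theorem}[Lew {\cite[Theorem 1.6]{Lew}}]\label{thm:Lew}
If $1\le r\le\dim(X)$ and $1\le k\le f_{r-1}(X)/(r+1)$, then
\[
s_k(L_{r-1}^+(X))\le\sum_{i=1}^{(r+1)k}d_i^{(r)}(X).
\]
\end{theorem}

From this Lew deduced \cite[Corollary 1.7]{Lew} that
\begin{equation}\label{eq:Lewcor}
s_k(L_{r-1}^+(X))\le f_r(X)+\binom{(r+1)k}2=f_r(X)+\binom{r+1}2k+(r+1)^2\binom k2 .
\end{equation}
Following proposals of Abebe and Pfeffer (see \cite{Abebe}), he also conjectured the optimal form of \eqref{eq:Lewcor}.

\begin{conjecture}[Lew {\cite[Conjecture 1.5]{Lew}}]\label{conj:Lew}
If $1\le r\le\dim(X)$ and $1\le k\le f_{r-1}(X)$, then
\[
s_k(L_{r-1}^+(X))\le f_r(X)+rk+\binom k2 .
\]
\end{conjecture}

For every $r$ and $k$, equality is attained by iterated cones over suitable graphs \cite[Section 7.1]{Lew}. The case $r=1$ of the conjecture is Theorem \ref{thm:KT}. The case $k=1$ was derived in \cite{Lew} from an extension of \eqref{eq:AM} to complexes by Fan, Wu, and Wang \cite{FWW}, which Zhang and Fan \cite{ZF} have since sharpened. By applying the theorems on graphs to all links of $(r-2)$-faces, Zhang, Song, and Fan \cite{ZSF} obtained
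\begin{equation}\label{eq:ZSF}
\begin{aligned}
s_k(L_{r-1}^+(X))&\le\sum_{\sigma\in X(r-1)}\min\{\deg_X^{(r)}(\sigma),k\},\\
s_k(L_{r-1}^+(X))&\le\frac{r+1}2f_r(X)+\frac{f_{r-2}(X)}r\binom{k+1}2 .
\end{aligned}
\end{equation}
As far as we know, \eqref{eq:Lewcor} and \eqref{eq:ZSF} are the closest general results to Conjecture \ref{conj:Lew}. Not every statement about graphs survives in higher dimensions. The extension of Bai's theorem in terms of vertex degrees, conjectured by Duval and Reiner \cite{DR}, was disproved in \cite{Huang,ZSF}, although Huang \cite{Huang} showed that it holds for $k\le4$.

Our first result strengthens Theorem \ref{thm:Lew} for all $r$ and $k$. The \emph{shadow} $\partial F$ of a family $F\subset X(r)$ is the set of $(r-1)$-faces contained in at least one member of $F$.

\begin{theorem}\label{thm:shadow}
For every simplicial complex $X$, every $1\le r\le\dim(X)$ and every $k\ge1$,
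\[
s_k(L_{r-1}^+(X))\le\max\Big\{\sum_{\sigma\in\partial F}\deg_X^{(r)}(\sigma):\ F\subset X(r),\ |F|\le k\Big\}.
\]
\end{theorem}

Since $|\partial F|\le(r+1)k$, Theorem \ref{thm:Lew} follows at once. For a graph, Theorem \ref{thm:shadow} bounds $s_k(L(G))$ by the largest total degree of a set of vertices that can be covered by $k$ edges. For $k=1$ it recovers \eqref{eq:AM} and the bound of \cite{FWW}, which Theorem \ref{thm:Lew} does not. It can improve on Theorem \ref{thm:Lew} by a factor arbitrarily close to $r+1$, and no valid bound can gain more (see Section \ref{sec:examples}).

Lew suspected that no connected graph attains equality in Theorem \ref{thm:Lew} when $k>1$ \cite[Section 3.1]{Lew}. Our proof confirms this in every dimension. Call two $r$-faces \emph{adjacent} if they share $r$ vertices, and call the components of the resulting graph on $X(r)$ the \emph{strong components} of $X(r)$.

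\begin{corollary}\label{cor:strict}
Suppose that every $(r-1)$-face of $X$ lies in an $r$-face, and let $1\le k\le f_{r-1}(X)/(r+1)$. If equality holds in Theorem \ref{thm:Lew}, then $X(r)$ has at least $k$ strong components.
\end{corollary}

Our second main result proves Conjecture \ref{conj:Lew} for all $k$ above a constant that does not depend on the dimension.

\begin{theorem}\label{thm:large}
For every simplicial complex $X$, every $1\le r\le\dim(X)$ and every $k\ge10^9$,
\[
s_k(L_{r-1}^+(X))\le f_r(X)+rk+\binom k2 .
\]
Equality holds if and only if all $r$-faces of $X$ contain a common set $\theta$ of size $r-1$, and the graph $G$ with edge set $E=\{\tau\setminus\theta:\tau\in X(r)\}$ satisfies $s_k(L(G))=|E|+\binom{k+1}2$.
\end{theorem}

The graphs with the last property are described in \cite{CCYZ,CC}. We do not settle Conjecture \ref{conj:Lew} for $r\ge2$ and $2\le k<10^9$. In that range we have the following bound, which has the conjectured linear term and is strictly smaller than \eqref{eq:Lewcor} whenever $r\ge2$.

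\begin{theorem}\label{thm:allk}
For every simplicial complex $X$, every $1\le r\le\dim(X)$ and every $k\ge1$,
\[
s_k(L_{r-1}^+(X))\le f_r(X)+rk+\min\big\{\max\{4,r\},\,32\big\}\binom k2 .
\]
\end{theorem}

All our proofs use a random set of $k$ faces, drawn from the determinantal measure (see Lyons \cite{Lyons}) of the span of $k$ leading eigenvectors of $B_r(X)^TB_r(X)$. This amounts to working with the $k$-th additive compound of that matrix. Additive compounds of the graph Laplacian were applied to Brouwer's conjecture in \cite{LewApprox}, and splitting $B_r(X)^TB_r(X)$ into rank-one pieces is the starting point of \cite{Lew}. The main new ingredient in Theorem \ref{thm:large} is Proposition \ref{prop:key}. It controls the interaction between two parts of a complex with constants independent of $r$, and it allows an induction that ends at Theorem \ref{thm:KT}.

Section \ref{sec:prelims} collects the background we need. Theorem \ref{thm:shadow} and Corollary \ref{cor:strict} are proved in Section \ref{sec:shadow}. Section \ref{sec:key} establishes Proposition \ref{prop:key} and Theorem \ref{thm:allk}, and Section \ref{sec:large} is devoted to Theorem \ref{thm:large}. A few remarks follow in Section \ref{sec:conclusion}.

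\section{Preliminaries}\label{sec:prelims}

\subsection{Sums of eigenvalues}

We write $M[Y]$ for the principal submatrix of $M$ on the index set $Y$. A \emph{leading projection} of rank $k$ for a symmetric matrix $M$ is the orthogonal projection $P$ onto the span of orthonormal eigenvectors for $\lambda_1(M),\ldots,\lambda_k(M)$. It satisfies $\tr(PM)=s_k(M)$. We use the following form of Ky Fan's maximum principle \cite{Fan}.

\begin{lemma}\label{lem:fan}
Let $M$ and $R$ be symmetric matrices of the same order. Suppose that the eigenvalues of $R$ lie in $[0,1]$, and let $t=\tr R$. If $J$ is a random variable with values in $\{\lfloor t\rfloor,\lceil t\rceil\}$ and mean $t$, then $\tr(RM)\le\E\,s_J(M)$.
\end{lemma}

\begin{proof}
Computing in an orthonormal eigenbasis of $M$ gives $\tr(RM)=\sum_ix_i\lambda_i(M)$, where $0\le x_i\le1$ and $\sum_ix_i=t$. This is largest for $x=(1,\ldots,1,t-\lfloor t\rfloor,0,\ldots,0)$, and then it equals $\E\,s_J(M)$.
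\end{proof}

\subsection{Lower Laplacians and adjacency of faces}

The \emph{distance} between two $(r+1)$-subsets $\tau,\eta$ of $V$ is $\dist(\tau,\eta)=|\tau\setminus\eta|$. Sets at distance one are \emph{adjacent}, or \emph{neighbors}. The family of all $(r+1)$-sets at distance at most $i$ from $\tau$ is denoted by $\cB_i(\tau)$.

Let $\cF$ be a family of $(r+1)$-subsets of $V$. Define a symmetric matrix $A=A(\cF)$, indexed by $\cF$, by
\begin{equation}\label{eq:signs}
A_{\tau,\eta}=(\tau:\tau\cap\eta)(\eta:\tau\cap\eta)=-(\tau\cup\eta:\tau)(\tau\cup\eta:\eta)
\end{equation}
if $\tau$ and $\eta$ are adjacent, and $A_{\tau,\eta}=0$ otherwise. The second equality in \eqref{eq:signs} is the usual sign rule, \cite[Lemma 2.4]{Lew}, applied to the full simplex on $V$. Reordering $V$ conjugates $A$ by a diagonal matrix with entries $\pm1$. For $0\le k\le|\cF|$, put
\[
M(\cF)=I+A(\cF),\qquad e_k(\cF)=s_k(M(\cF))-|\cF| .
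\]

The \emph{lower Laplacian} $L_r^-(X)=B_r(X)^TB_r(X)$ has the same non-zero eigenvalues as $L_{r-1}^+(X)$, and it equals $rI+M(X(r))$. Hence
\begin{equation}\label{eq:translate}
s_k(L_{r-1}^+(X))=
\begin{cases}
f_r(X)+rk+e_k(X(r))&\text{if }k\le f_r(X),\\
(r+1)f_r(X)&\text{if }k>f_r(X).
\end{cases}
\end{equation}
In the second case the value is less than $f_r(X)+rk$.

Every neighbor of $\tau$ has the form $(\tau\setminus\{x\})\cup\{y\}$ for a unique $x\in\tau$ and $y\notin\tau$. We call $x$ its \emph{row} and $y$ its \emph{column} with respect to $\tau$. Two neighbors of $\tau$ lie in the same row when they have the same intersection with $\tau$, and in the same column when they have the same union with $\tau$. Two distinct neighbors of $\tau$ are adjacent if they share a row or a column, and are at distance two otherwise.

\begin{lemma}\label{lem:grid}
\begin{enumerate}
\item[(a)] Two $(r+1)$-sets at distance two have exactly four common neighbors.
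\item[(b)] Let $\Gamma$ be a set of neighbors of $\tau$ that is not contained in a single row or a single column. Then at most one member of $\Gamma$ is adjacent to all the other members.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A common neighbor of $\alpha$ and $\beta$ consists of $\alpha\cap\beta$, one vertex of $\alpha\setminus\beta$, and one vertex of $\beta\setminus\alpha$.

(b) Suppose there are two such members. They are adjacent, so they share a row or a column, say a row. A member of $\Gamma$ outside that row would have to share a column with both of them, which is impossible. Thus $\Gamma$ lies in one row, a contradiction. The case of a column is symmetric.
\end{proof}

\subsection{Determinantal measures}\label{sec:det}

Fix a linear order on $\cF$, and let $P$ be an orthogonal projection of rank $k\ge1$ on $\R^{\cF}$. Write $P=UU^T$, where $U$ has $k$ orthonormal columns. Let $u_\tau$ be the row of $U$ indexed by $\tau$, and let $U_Y$ be the matrix formed by the rows indexed by $Y\subset\cF$, in increasing order. By the Cauchy--Binet formula,
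\[
\mu(F)=(\det U_F)^2
\]
is a probability distribution on the $k$-subsets $F$ of $\cF$. We denote by $\bF$ a random set with this distribution. We also put $p_\tau=P_{\tau,\tau}$, and $p(\cT)=\sum_{\tau\in\cT\cap\cF}p_\tau$ for any family $\cT$.

For a $(k-1)$-subset $S$ of $\cF$ and $\tau\in\cF$, let $\psi(S,\tau)$ be the determinant of $U_S$ with $u_\tau$ appended as its last row. For a $(k+1)$-subset $T=\{\tau_0<\cdots<\tau_k\}$, let $\varphi(T,\tau_i)=(-1)^i\det U_{T\setminus\{\tau_i\}}$. Thus $\psi(S,\tau)=0$ for $\tau\in S$, and
\[
\psi(S,\tau)^2=\mu(S\cup\{\tau\})\quad(\tau\notin S),\qquad \varphi(T,\tau)^2=\mu(T\setminus\{\tau\})\quad(\tau\in T).
\]
The next lemma is standard (see \cite{Lyons}), but we include the short proof.

\begin{lemma}\label{lem:det}
\begin{enumerate}
\item[(a)] For $Y\subset\cF$, we have $\Pr[\bF\cap Y=\emptyset]=\det(I-P[Y])$.
\item[(b)] We have $\Pr[\tau\in\bF]=p_\tau$, and $\Pr[\tau,\eta\in\bF]\le p_\tau p_\eta$ for $\tau\ne\eta$.
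\item[(c)] We have $P_{\tau,\eta}=\sum_{|S|=k-1}\psi(S,\tau)\psi(S,\eta)$.
\item[(d)] If $|S|=k-1$ and $T=S\cup\{\tau,\eta\}$ has size $k+1$, then $\psi(S,\tau)\psi(S,\eta)=-\varphi(T,\tau)\varphi(T,\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Cauchy--Binet, the probability in (a) is
\[
\det(U_{\cF\setminus Y}^TU_{\cF\setminus Y})=\det(I-U_Y^TU_Y)=\det(I-U_YU_Y^T).
\]
Applying (a) to sets of size one and two gives $\Pr[\tau\in\bF]=p_\tau$ and $\Pr[\tau,\eta\in\bF]=p_\tau p_\eta-P_{\tau,\eta}^2$, and hence (b).

For (c), let $U^{(i)}$ be $U$ with its $i$-th column deleted. Expansion along the last row gives $\psi(S,\tau)=\sum_i(-1)^{k+i}U_{\tau,i}\det U_S^{(i)}$. By Cauchy--Binet, $\sum_S\det U_S^{(i)}\det U_S^{(j)}=\det((U^{(i)})^TU^{(j)})$, which is $1$ if $i=j$ and $0$ otherwise. So the sum in (c) equals $\sum_iU_{\tau,i}U_{\eta,i}=P_{\tau,\eta}$.

For (d), let $\tau=\tau_i$ and $\eta=\tau_j$ with $i<j$. Reordering the rows gives $\psi(S,\tau)=(-1)^{k-i-1}\det U_{T\setminus\{\eta\}}$ and $\psi(S,\eta)=(-1)^{k-j}\det U_{T\setminus\{\tau\}}$. Multiplying these proves (d).
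\end{proof}

\section{Proof of Theorem \ref{thm:shadow} and Corollary \ref{cor:strict}}\label{sec:shadow}

\begin{proof}[Proof of Theorem \ref{thm:shadow}]
If $k>f_r(X)$, take $F=X(r)$; both sides are then equal to $(r+1)f_r(X)$. Assume $k\le f_r(X)$. Let $P$ be a leading projection of rank $k$ for $L_r^-(X)$, and use the notation of Section \ref{sec:det} with $\cF=X(r)$.

For $\sigma\in X(r-1)$, let $b_\sigma\in\R^{X(r)}$ be the row of $B_r(X)$ indexed by $\sigma$, viewed as a column vector, so that $L_r^-(X)=\sum_\sigma b_\sigma b_\sigma^T$. The vector $b_\sigma$ is supported on the set $Y_\sigma$ of $r$-faces containing $\sigma$, and $\|b_\sigma\|^2=\deg_X^{(r)}(\sigma)$.

Suppose $Y_\sigma\ne\emptyset$. The eigenvalues of $P[Y_\sigma]$ lie in $[0,1]$, so $\det(I-P[Y_\sigma])\le1-\lambda_1(P[Y_\sigma])$. Moreover, $\sigma\in\partial\bF$ exactly when $\bF$ meets $Y_\sigma$. Therefore Lemma \ref{lem:det}(a) gives
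\begin{equation}\label{eq:local}
b_\sigma^TPb_\sigma\le\deg_X^{(r)}(\sigma)\,\lambda_1(P[Y_\sigma])\le\deg_X^{(r)}(\sigma)\Pr[\sigma\in\partial\bF].
\end{equation}
Faces of degree zero contribute nothing, so summing over $\sigma$ yields
\begin{equation}\label{eq:average}
s_k(L_{r-1}^+(X))=\tr(PL_r^-(X))=\sum_\sigma b_\sigma^TPb_\sigma\le\E\sum_{\sigma\in\partial\bF}\deg_X^{(r)}(\sigma).
\end{equation}
Since $|\bF|=k$ always, this expectation is at most the maximum in the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:strict}]
The hypotheses give $k\le f_{r-1}(X)/(r+1)\le f_r(X)$, so the preceding proof applies. Assume that equality holds in Theorem \ref{thm:Lew}. By \eqref{eq:average}, equality holds throughout \eqref{eq:local} for every $\sigma$, and every $F$ with $\mu(F)>0$ satisfies
\[
\sum_{\sigma\in\partial F}\deg_X^{(r)}(\sigma)=\sum_{i=1}^{(r+1)k}d_i^{(r)}(X).
\]
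All degrees are positive, so $|\partial F|=(r+1)k$ for each such $F$. In other words, $F$ meets every $Y_\sigma$ at most once. It follows that $\Pr[\sigma\in\partial\bF]=\sum_{\tau\in Y_\sigma}p_\tau$, and equality in \eqref{eq:local} reads
\[
\Big\|\sum_{\tau\in Y_\sigma}(\tau:\sigma)u_\tau\Big\|^2=|Y_\sigma|\sum_{\tau\in Y_\sigma}\|u_\tau\|^2 .
\]
By the equality case of the Cauchy--Schwarz inequality, the vectors $(\tau:\sigma)u_\tau$, for $\tau\in Y_\sigma$, coincide. Thus $u_\tau=\pm u_\eta$ whenever $\tau$ and $\eta$ lie in the same strong component. As $U$ has rank $k$, there are at least $k$ strong components.
\end{proof}

\subsection{Extremal examples}\label{sec:examples}

A \emph{book} with $D$ pages is the complex generated by $D$ distinct $r$-faces that contain a common $(r-1)$-face. For $r=1$, this is a star.

\begin{proposition}
If $X$ is a vertex-disjoint union of books, then equality holds in Theorem \ref{thm:shadow} for every $k$.
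\end{proposition}

\begin{proof}
Let the books have $D_1\ge\cdots\ge D_q\ge1$ pages. We may assume $k\le f_r(X)$. The block of $L_r^-(X)$ belonging to the $i$-th book has the form $rI+bb^T$ with $\|b\|^2=D_i$. Hence $s_k(L_{r-1}^+(X))=rk+\sum_{i\le\min\{k,q\}}D_i$. The total degree of the shadow of a family $F$ is $r|F|$ plus the sum of $D_i$ over the books that $F$ meets. Its maximum over $|F|\le k$ is the same number.
\end{proof}

For example, take $(r+1)k$ books with $D$ pages each. Theorem \ref{thm:shadow} gives the exact value $k(D+r)$, whereas each of the bounds in Theorem \ref{thm:Lew}, \eqref{eq:Lewcor} and \eqref{eq:ZSF} is at least $(r+1)kD$. The ratio of these two numbers tends to $r+1$ as $D\to\infty$. A larger gain over Theorem \ref{thm:Lew} is impossible. Indeed, the degrees are the diagonal entries of $L_{r-1}^+(X)$, so Lemma \ref{lem:fan} gives
\[
\sum_{i=1}^{(r+1)k}d_i^{(r)}(X)\le(r+1)\sum_{i=1}^kd_i^{(r)}(X)\le(r+1)\,s_k(L_{r-1}^+(X)).
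\]

\section{Proof of Theorem \ref{thm:allk}}\label{sec:key}

The proof of Theorem \ref{thm:shadow} ignores the signs of the boundary matrix. To obtain constants that do not depend on $r$, we now use both expressions in \eqref{eq:signs}. For Theorem \ref{thm:allk} we need only the case $\cF_1=\emptyset$ of the next proposition. The general case is used in Section \ref{sec:large}.

\begin{proposition}\label{prop:key}
Let $\cF$ be a family of $(r+1)$-sets, partitioned into $\cF_1$ and $\cF_2$ so that every member of $\cF_2$ has at most $9$ neighbors in $\cF_1$. Let $w\ge1$. Set $w_{\tau,\eta}$ equal to $1$, $w$ or $0$ according as two, one or none of $\tau,\eta$ lie in $\cF_2$, and define $A^w_{\tau,\eta}=w_{\tau,\eta}A(\cF)_{\tau,\eta}$. For $F\subset\cF$, let $n_i(F)$ be the number of ordered pairs in $(F\cap\cF_2)\times F$ at distance $i$.

Let $P$ be an orthogonal projection of rank $k\ge1$ on $\R^{\cF}$, let $\bF$ be the associated random set, and let $t=p(\cF_2)$. Then
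\[
\tr(PA^w)\le|\cF_2|-t+16\,\E[n_1(\bF)+n_2(\bF)]+600w^2t .
\]
If $\cF_1=\emptyset$, the last term may be omitted.
\end{proposition}

\begin{proof}
Write $N(F)=|F\cap\cF_2|$, so that $\E N(\bF)=t$. Put $c(\tau)=1$ for $\tau\in\cF_2$ and $c(\tau)=9w^2$ for $\tau\in\cF_1$.

\begin{claim}\label{claim:clique}
If the members of $\cK\subset\cF$ are pairwise adjacent, then for all real numbers $z_\tau$,
\[
-2\sum_{\{\tau,\eta\}\in\binom{\cK}2}w_{\tau,\eta}z_\tau z_\eta\le\sum_{\tau\in\cK}c(\tau)z_\tau^2 .
\]
\end{claim}

\begin{proof}
If $\cK\subset\cF_1$, the left side is zero. Otherwise $|\cK\cap\cF_1|\le9$. With $Z_i=\sum_{\tau\in\cK\cap\cF_i}z_\tau$, the left side equals
\[
\sum_{\tau\in\cK\cap\cF_2}z_\tau^2-Z_2^2-2wZ_1Z_2\le\sum_{\tau\in\cK\cap\cF_2}z_\tau^2+w^2Z_1^2,
\]
and $Z_1^2\le9\sum_{\tau\in\cK\cap\cF_1}z_\tau^2$.
\end{proof}

A \emph{move} is a pair $(S,\{\tau,\eta\})$ in which $\tau,\eta\in\cF$ are adjacent and not both in $\cF_1$, and $S$ is a $(k-1)$-subset of $\cF\setminus\{\tau,\eta\}$. Given a move, put $T=S\cup\{\tau,\eta\}$, $\sigma=\tau\cap\eta$ and $\rho=\tau\cup\eta$. The \emph{value} of the move is $x=2A^w_{\tau,\eta}\psi(S,\tau)\psi(S,\eta)$. By Lemma \ref{lem:det}(c), the values of all moves add up to $\tr(PA^w)$. By \eqref{eq:signs} and Lemma \ref{lem:det}(d), the value can be written in two ways:
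\begin{align}
x&=-2w_{\tau,\eta}\cdot(\rho:\tau)\psi(S,\tau)\cdot(\rho:\eta)\psi(S,\eta),\label{eq:up}\\
x&=-2w_{\tau,\eta}\cdot(\tau:\sigma)\varphi(T,\tau)\cdot(\eta:\sigma)\varphi(T,\eta).\label{eq:down}
\end{align}

Say that an $r$-set is \emph{crowded in $T$} if it is contained in at least three members of $T$, at least two of which lie in $\cF_2$. We call a move
\begin{itemize}
\item \emph{upper}, if $\rho$ contains a member of $S\cap\cF_2$;
\item \emph{lower}, if $\sigma$ is crowded in $T$;
\item \emph{residual}, if it is both upper and lower, or neither.
\end{itemize}
By inclusion--exclusion,
\begin{equation}\label{eq:three}
\tr(PA^w)\le\sum_{\text{upper}}x+\sum_{\text{lower}}x+\sum_{\text{residual}}|x| .
\end{equation}

\emph{Upper moves.} Group these by the pair $(S,\rho)$, which determines whether a move is upper. The moves in a group correspond to all pairs from $\cK=\{\tau\in\cF\setminus S:\tau\subset\rho\}$ that are not contained in $\cF_1$. By \eqref{eq:up} and Claim \ref{claim:clique}, the total value of the group is at most $\sum_{\tau\in\cK}c(\tau)\mu(S\cup\{\tau\})$.

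Fix a $k$-set $F$ and $\tau\in F$. The number of groups with $S=F\setminus\{\tau\}$ and $\tau\subset\rho$ is at most the number of neighbors of $\tau$ in $F\cap\cF_2$, because $\rho$ is the union of $\tau$ with such a neighbor. These numbers of neighbors add up to at most $n_1(F)$ over $\tau\in F\cap\cF_2$, and to at most $9N(F)$ over $\tau\in F\cap\cF_1$. Therefore
\begin{equation}\label{eq:upper}
\sum_{\text{upper}}x\le\E\,n_1(\bF)+81w^2t .
\end{equation}

\emph{Lower and residual moves.} Group the lower moves by the pair $(T,\sigma)$. By \eqref{eq:down} and Claim \ref{claim:clique}, applied to $\cK=\{\tau\in T:\sigma\subset\tau\}$, the total value of a group is at most $\sum_{\tau\in\cK}c(\tau)\mu(T\setminus\{\tau\})$.

For a residual move, \eqref{eq:down} and the AM--GM inequality give
\[
|x|\le c(\tau,\eta)\mu(T\setminus\{\tau\})+c(\eta,\tau)\mu(T\setminus\{\eta\}),\qquad\text{where }
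c(\tau,\eta)=\begin{cases}
1&\text{if }\tau,\eta\in\cF_2,\\
1/9&\text{if }\tau\in\cF_2,\ \eta\in\cF_1,\\
9w^2&\text{if }\tau\in\cF_1,\ \eta\in\cF_2.
\end{cases}
\]
Collecting the terms according to $\tau$ and $F=T\setminus\{\tau\}$, we obtain
\begin{equation}\label{eq:charge}
\sum_{\text{lower}}x+\sum_{\text{residual}}|x|\le\E\sum_{\tau\in\cF\setminus\bF}C(\bF,\tau).
\end{equation}
Here $C(F,\tau)$ is the sum of the following contributions:
\begin{itemize}
\item $c(\tau)$ for each $r$-subset of $\tau$ that is crowded in $F\cup\{\tau\}$;
\item $c(\tau,\eta)$ for each $\eta\in F$ such that $(F\setminus\{\eta\},\{\tau,\eta\})$ is a residual move.
\end{itemize}

\begin{claim}\label{claim:charge}
Every $k$-subset $F$ of $\cF$ satisfies
\[
\sum_{\tau\in\cF\setminus F}C(F,\tau)\le|\cF_2|-N(F)+16n_2(F)+(162w^2+288)N(F).
\]
If $\cF_1=\emptyset$, the last term may be omitted.
\end{claim}

\begin{proof}
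Let $\tau\in\cF\setminus F$, let $\Gamma$ be the set of its neighbors in $F$, and put $a=|\Gamma\cap\cF_2|$. Every crowded $r$-subset of $\tau$ is the intersection of $\tau$ with a member of $\Gamma\cap\cF_2$, so there are at most $a$ such subsets.

If $\tau\in\cF_1$, it follows that $C(F,\tau)\le18w^2a$. The numbers $a$ add up to at most $9N(F)$ over these $\tau$. So the members of $\cF_1$ contribute at most $162w^2N(F)$ in total.

Now let $\tau$ be one of the $|\cF_2|-N(F)$ members of $\cF_2\setminus F$. Since $|\Gamma\cap\cF_1|\le9$,
\begin{equation}\label{eq:crude}
C(F,\tau)\le2a+1 .
\end{equation}
We bound the total amount by which these numbers $C(F,\tau)$ exceed $1$. By \eqref{eq:crude}, we may assume $a\ge1$. The moves relevant to $C(F,\tau)$ are $(F\setminus\{\eta\},\{\tau,\eta\})$ for $\eta\in\Gamma$. Such a move is upper exactly when the column of $\eta$ contains a member of $\Gamma\cap\cF_2$ other than $\eta$. Let $D$ be the number of ordered pairs in $(\Gamma\cap\cF_2)\times\Gamma$ at distance two.

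\emph{Case 1: $\Gamma$ lies in one column.} Each row contains at most one member of $\Gamma$. So no $r$-subset of $\tau$ is crowded, and no relevant move is lower. The move corresponding to $\eta$ is upper unless $\Gamma\cap\cF_2=\{\eta\}$. Hence at most one relevant move is residual, and $C(F,\tau)\le1$.

\emph{Case 2: $\Gamma$ lies in one row and $|\Gamma|\ge2$.} Exactly one $r$-subset of $\tau$ is crowded. All relevant moves are lower and none is upper. Hence $C(F,\tau)=1$.

\emph{Case 3: $\Gamma$ lies in no single row or column, and $D\ge1$.} By Lemma \ref{lem:grid}(b), we have $a\le D+1\le2D$. So \eqref{eq:crude} gives $C(F,\tau)\le1+4D$. By Lemma \ref{lem:grid}(a), the numbers $D$ add up to at most $4n_2(F)$ over all $\tau$. The total excess in this case is therefore at most $16n_2(F)$.

\emph{Case 4: $\Gamma$ lies in no single row or column, and $D=0$.} Every member of $\Gamma\cap\cF_2$ is adjacent to all other members of $\Gamma$. By Lemma \ref{lem:grid}(b), $\Gamma\cap\cF_2$ consists of a single set $\alpha$, and $\Gamma\setminus\{\alpha\}$ contains two non-adjacent sets. Thus $C(F,\tau)\le3$, and $\tau$ is a common neighbor of two non-adjacent neighbors of $\alpha$ in $\cF_1$. By Lemma \ref{lem:grid}(a), each $\alpha\in F\cap\cF_2$ arises in this way from at most $4\binom92=144$ sets $\tau$. The total excess in this case is at most $288N(F)$, and the case does not occur if $\cF_1=\emptyset$.
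\end{proof}

Combining \eqref{eq:three}, \eqref{eq:upper}, \eqref{eq:charge} and Claim \ref{claim:charge}, we get
\[
\tr(PA^w)\le|\cF_2|-t+\E[n_1(\bF)+16n_2(\bF)]+(243w^2+288)t .
\]
Since $w\ge1$, this implies the stated bound. The term $81w^2t$ in \eqref{eq:upper} comes only from members of $\cF_1$, so the last term is absent when $\cF_1=\emptyset$.
\end{proof}

\begin{corollary}\label{cor:close}
Let $1\le k\le|\cF|$, and let $P$ be a leading projection of rank $k$ for $M(\cF)$. Then
\[
e_k(\cF)\le16k(k-1)\qquad\text{and}\qquad e_k(\cF)\le16\sum_{\alpha\in\cF}p_\alpha\,p(\cB_2(\alpha)).
\]
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:key} with $\cF_1=\emptyset$, so that $t=k$ and $A^w=A(\cF)$. It gives
\[
e_k(\cF)=k+\tr(PA(\cF))-|\cF|\le16\,\E[n_1(\bF)+n_2(\bF)].
\]
The expectation is at most $k(k-1)$. By Lemma \ref{lem:det}(b), it is also at most $\sum_\alpha p_\alpha\,p(\cB_2(\alpha))$.
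\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:allk}]
The bound with the constant $32$ follows from \eqref{eq:translate} and Corollary \ref{cor:close}.

For the other bound we use Theorem \ref{thm:shadow}. Let $F\subset X(r)$ with $|F|\le k$. For $\tau\in X(r)$, let $j_\tau$ be the number of $r$-subsets of $\tau$ that lie in $\partial F$. Then $\sum_{\sigma\in\partial F}\deg_X^{(r)}(\sigma)=\sum_\tau j_\tau$, and $j_\tau=r+1$ for $\tau\in F$.

For $\tau\notin F$ we have $j_\tau\le1+\binom{j_\tau}2$. Moreover, there are at least $\binom{j_\tau}2$ pairs $\{\alpha,\beta\}\subset F$ of neighbors of $\tau$ that lie in different rows. A non-adjacent pair arises from at most four sets $\tau$, by Lemma \ref{lem:grid}(a). An adjacent pair arises only if $\alpha$ and $\beta$ share a column. Then $\tau\subset\alpha\cup\beta$, which leaves at most $r$ choices for $\tau$. Therefore
\[
\sum_{\tau\in X(r)}j_\tau\le f_r(X)+rk+\max\{4,r\}\binom k2 .\qedhere
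\]
\end{proof}

\section{Proof of Theorem \ref{thm:large}}\label{sec:large}

By Corollary \ref{cor:close}, $e_k(\cF)$ can be of order $k^2$ only if a ball of radius two carries much of the weight $p$. We will split off such a ball, or a simpler family, and apply induction to the two parts. We begin with the families at which this process stops. A family of $(r+1)$-subsets of $V$ is \emph{basic} if it has one of the following forms:
\begin{enumerate}
\item[(I)] all $(r+1)$-sets containing a given set $\theta$ of size $r-1$;
\item[(II)] all $(r+1)$-subsets of a given set $\omega$ of size $r+3$;
\item[(III)] the ball $\cB_1(\alpha)$ around a given $(r+1)$-set $\alpha$.
\end{enumerate}

\begin{lemma}\label{lem:boundary}
Let $\cT$ be a basic family or a ball $\cB_2(\alpha)$. Then every $(r+1)$-set $\tau\notin\cT$ has at most $9$ neighbors in $\cT$.
\end{lemma}

\begin{proof}
Suppose $(\tau\setminus\{x\})\cup\{y\}\in\cT$. For type (I), we must have $\theta\setminus\tau=\{y\}$ and $x\in\tau\setminus\theta$, which gives three choices. For type (II), we must have $\tau\setminus\omega=\{x\}$ and $y\in\omega\setminus\tau$, which again gives three choices. For $\cT=\cB_i(\alpha)$ with $i\le2$, we must have $\dist(\tau,\alpha)=i+1$, $x\in\tau\setminus\alpha$ and $y\in\alpha\setminus\tau$. This gives $(i+1)^2\le9$ choices.
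\end{proof}

\begin{lemma}\label{lem:cover}
If $\dist(\alpha,\beta)=2$, then $\cB_2(\alpha)\cap\cB_2(\beta)$ is covered by six basic families.
\end{lemma}

\begin{proof}
Take the family of type (I) for $\theta=\alpha\cap\beta$, the family of type (II) for $\omega=\alpha\cup\beta$, and the balls of radius one around the four common neighbors of $\alpha$ and $\beta$.

Suppose that $\tau\in\cB_2(\alpha)\cap\cB_2(\beta)$ lies in neither of the first two families. Then $i=|\theta\setminus\tau|$ and $l=|\tau\setminus\omega|$ are positive. Let $j=|\tau\cap(\alpha\setminus\beta)|$ and $j'=|\tau\cap(\beta\setminus\alpha)|$. Counting the vertices of $\tau$ gives $j+j'+l=i+2$. Since $\dist(\tau,\alpha)=i+2-j\le2$, we have $j\ge i$, and likewise $j'\ge i$. These relations force $i=l=j=j'=1$. So $\tau$ is adjacent to $\theta\cup(\tau\cap\omega)$, which is a common neighbor of $\alpha$ and $\beta$.
\end{proof}

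\begin{lemma}\label{lem:basic}
Let $1\le k\le|\cF|$.
\begin{enumerate}
\item[(a)] Suppose that $\cF$ is contained in the family of type (I) given by $\theta$, and let $G$ be the graph with edge set $E=\{\tau\setminus\theta:\tau\in\cF\}$. Then $e_k(\cF)=s_k(L(G))-|E|-k\le\binom k2$.
\item[(b)] If $\cF$ is contained in a family of type (II) or (III), then $e_k(\cF)\le2k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As in \cite[Lemma 7.2]{Lew}, order $V$ so that the vertices of $\theta$ come last. Then $M(\cF)=L_1^-(G)-I$, which gives the identity. The inequality is Theorem \ref{thm:KT}.

(b) Suppose first that all members of $\cF$ lie in a set $\omega$ of size $r+3$. Each of them lies in exactly two $(r+2)$-subsets $\rho$ of $\omega$. By \eqref{eq:signs}, every $z\in\R^{\cF}$ satisfies
\[
z^TA(\cF)z=\sum_\rho\Big(\sum_{\tau\subset\rho}z_\tau^2-\Big(\sum_{\tau\subset\rho}(\rho:\tau)z_\tau\Big)^2\Big)\le2\|z\|^2 .
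\]
Hence $e_k(\cF)\le3k-|\cF|\le2k$.

Suppose next that $\cF\subset\cB_1(\alpha)$. For an adjacent pair in $\cF$, exactly one of the following holds: its intersection is an $r$-subset $\sigma$ of $\alpha$, or it consists of two neighbors of $\alpha$ in the same column. Accordingly, write $A(\cF)=\sum_{\sigma\subset\alpha}A_\sigma+A'$.

Let $d_\sigma$ be the number of members of $\cF$ containing $\sigma$. On these members $A_\sigma$ has the form $bb^T-I$ with $\|b\|^2=d_\sigma$, and it vanishes elsewhere. So $s_k(A_\sigma)\le\max\{d_\sigma-1,0\}$. This is at most the number of members of $\cF\setminus\{\alpha\}$ containing $\sigma$, and therefore $\sum_\sigma s_k(A_\sigma)\le|\cF|$.

By \eqref{eq:signs}, the matrix $A'$ is block diagonal, with one block of the form $I-bb^T$ for each column, and a zero block for $\alpha$ if $\alpha\in\cF$. Hence $s_k(A')\le k$. Since $s_k$ is subadditive by Lemma \ref{lem:fan}, we conclude that $s_k(M(\cF))\le k+|\cF|+k$.
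\end{proof}

The two parts produced by the induction may carry small weight, so we need a statement that covers every $k$. Let $k_0=10^9$. For integers $j\ge0$, define
\[
h(j)=\binom j2+\frac j4\max\{k_0-j,0\}=\frac12\binom j2+\frac j4\big(\max\{j,k_0\}-1\big).
\]
The last summand is $j$ times a non-decreasing function of $j$, so it is superadditive. It follows that
\begin{equation}\label{eq:super}
h(j)+h(k-j)\le h(k)-\tfrac12j(k-j)\qquad(0\le j\le k).
\end{equation}
Also, for $k\ge1$,
\begin{equation}\label{eq:hlower}
h(k)\ge\frac k4(k+k_0-2)>\max\{2\cdot10^8\,k,\ 15000\,k^{3/2}\},
\end{equation}
where we used $k+k_0-2\ge2\sqrt{k(k_0-2)}$.

\begin{proposition}\label{prop:induction}
Every family $\cF$ of $(r+1)$-sets satisfies $e_k(\cF)\le h(k)$ for all $0\le k\le|\cF|$. If $k\ge1$ and equality holds, then $\cF$ is contained in a family of type (I).
\end{proposition}

\begin{proof}
We use induction on $|\cF|$. The case $k=0$ is trivial. For $1\le k\le10^7$, Corollary \ref{cor:close} and \eqref{eq:hlower} give $e_k(\cF)\le16k^2<h(k)$. So let $k>10^7$, let $P$ be a leading projection of rank $k$ for $M(\cF)$, and put $W=400\sqrt k$.

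\begin{claim}\label{claim:split}
Let $\cT$ be a basic family or a ball of radius two. If $p(\cT)\ge W$ and $\cF\not\subset\cT$, then $e_k(\cF)<h(k)$.
\end{claim}

\begin{proof}
Put $\cF_1=\cF\cap\cT$ and $\cF_2=\cF\setminus\cT$. Both are non-empty, so the induction hypothesis applies to both. Let $t=p(\cF_2)$, so that $p(\cF_1)=k-t\ge W$. Let $J$ be a random variable with values in $\{\lfloor t\rfloor,\lceil t\rceil\}$ and mean $t$. Since $0\le p_\tau\le1$ for all $\tau$, we have $0\le J\le|\cF_2|$ and $0\le k-J\le|\cF_1|$. Lemma \ref{lem:fan} and the induction hypothesis give
\begin{equation}\label{eq:parts}
\tr\big(P[\cF_1]M(\cF_1)\big)\le|\cF_1|+\E\,h(k-J),\qquad
\tr\big(P[\cF_2]M(\cF_2)\big)\le|\cF_2|+\E\,h(J).
\end{equation}

If $t=0$, then $P$ vanishes outside $\cF_1\times\cF_1$. The first inequality in \eqref{eq:parts} then gives $e_k(\cF)\le h(k)-|\cF_2|<h(k)$.

Assume $t>0$, and let $w=\sqrt k/6\ge1$. By Lemma \ref{lem:boundary}, Proposition \ref{prop:key} applies to our partition. In block form,
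\[
M(\cF)=\begin{pmatrix}M(\cF_1)&0\\0&(1-\frac1w)M(\cF_2)\end{pmatrix}+\frac1w\,M',\qquad\text{where }M'=A^w+\begin{pmatrix}0&0\\0&I\end{pmatrix}.
\]
Since $n_1(F)+n_2(F)\le k|F\cap\cF_2|$ for every $k$-set $F$, Proposition \ref{prop:key} gives
\[
\tr(PM')=\tr(PA^w)+t\le|\cF_2|+16kt+600w^2t .
\]
Combining this with \eqref{eq:parts}, and using $h\ge0$, we obtain
\[
e_k(\cF)\le\E[h(k-J)+h(J)]+t\Big(\frac{16k}w+600w\Big)=\E[h(k-J)+h(J)]+196\,t\sqrt k .
\]
We always have $k-J\ge k-t-1\ge W-1$, so $\E[J(k-J)]\ge t(W-1)$. Hence, by \eqref{eq:super},
\[
e_k(\cF)\le h(k)-t\Big(\frac{W-1}2-196\sqrt k\Big)=h(k)-t\Big(4\sqrt k-\frac12\Big)<h(k).\qedhere
\]
\end{proof}

By Claim \ref{claim:split}, we may assume that $\cF\subset\cT$ whenever $\cT$ is a basic family or a ball of radius two with $p(\cT)\ge W$. If some basic family has $p(\cT)\ge W$, then Lemma \ref{lem:basic} finishes the proof, because $\binom k2\le h(k)$ and $2k<h(k)$. So we may also assume that $p(\cT)<W$ for every basic family $\cT$.

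Let $Z=\{\alpha\in\cF:\ p(\cB_2(\alpha))\ge W\}$. Then $\cF\subset\cB_2(\alpha)$ for every $\alpha\in Z$, and in particular any two members of $Z$ are at distance at most two. If two of them were at distance exactly two, Lemma \ref{lem:cover} would give $k=p(\cF)<6W=2400\sqrt k$, which is false for $k>10^7$. Therefore $Z$ is contained in a ball of radius one, and so $p(Z)<W$. Now Corollary \ref{cor:close} and \eqref{eq:hlower} yield
\[
e_k(\cF)\le16\Big(\sum_{\alpha\in Z}p_\alpha k+\sum_{\alpha\in\cF\setminus Z}p_\alpha W\Big)\le32kW=12800\,k^{3/2}<h(k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $k\ge k_0$, so that $h(k)=\binom k2$. The inequality follows from \eqref{eq:translate} and Proposition \ref{prop:induction}.

Suppose that equality holds. Then $k\le f_r(X)$ by \eqref{eq:translate}, and Proposition \ref{prop:induction} shows that all $r$-faces contain a common $(r-1)$-set $\theta$. Lemma \ref{lem:basic}(a) now gives $s_k(L(G))=|E|+\binom{k+1}2$.

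Conversely, suppose that $\theta$ and $G$ are as in the theorem. Since $s_k(L(G))\le2|E|$, we have $f_r(X)=|E|\ge\binom{k+1}2\ge k$. Equality then follows from Lemma \ref{lem:basic}(a) and \eqref{eq:translate}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{The remaining cases of Conjecture \ref{conj:Lew}}

Since $h(k)\le\binom k2+k_0^2/16$ for every $k$, Proposition \ref{prop:induction} shows that Conjecture \ref{conj:Lew} holds for all $r$ and $k$ up to an absolute additive constant. We have not tried to optimize $k_0$. The argument of Claim \ref{claim:split} needs a part whose weight is a large multiple of $\sqrt k$, so we expect that small values of $k$ will require a further idea.

\subsection{Signless Laplacians}

The proof of Theorem \ref{thm:shadow} uses only the supports and the norms of the rows of $B_r(X)$. It shows that, for any real matrix $B$, the sum $s_k(BB^T)$ is at most the largest total squared norm of the rows that have a non-zero entry in a set of at most $k$ columns. In particular, Theorem \ref{thm:shadow} holds for the signless upper Laplacian, obtained by replacing the entries of $B_r(X)$ by their absolute values. So does the bound $f_r(X)+rk+\max\{4,r\}\binom k2$ derived from it. Proposition \ref{prop:key} depends on the second expression in \eqref{eq:signs}, and so our proof of Theorem \ref{thm:large} does not carry over to the signless setting.

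\end{document}
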